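\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\title[Lines on complete intersections]{Growth vectors of families of lines on complete intersections}
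\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The deformation space of an unbendable rational curve carries a natural distribution. Hwang and Li proved that its growth vector is $(2,3,5)$ for lines on a general quartic 5-fold, and asked what it is for a general hypersurface of degree $n-1$ in $\BP^{n+1}$. We show that it is the sequence of Hamilton numbers $2,3,5,11,47,923,\ldots$ truncated at $n$. More generally, we find the sharp upper bounds for the ranks of the derived distributions of any family of unbendable rational curves, and prove that lines on a general Fano complete intersection of any multidegree and any index at least 3 attain all of them. Generality is necessary: the Fermat hypersurface has growth vector $(2,3,5,9,17,\ldots,n)$, and in every dimension $n\geq 3$ there are nonsingular intersections of quadrics whose lines are of Goursat type.
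\end{abstract}

\maketitle

\noindent MSC2020: 58A30, 14J70, 14M10, 17B01

\section{Introduction}

Let $M$ be a complex manifold of dimension $n$. An {\em unbendable rational curve} in $M$ is an embedded curve $C\cong\BP^1$ with normal bundle
$$N_C\cong\sO(1)^{\oplus p}\oplus\sO^{\oplus(n-1-p)}.$$
Its anti-canonical degree is $p+2$, and we always assume $p\geq1$. A {\em family} of such curves is a connected open subset $\sK$ of the Douady space of $M$ parametrizing them. It is a manifold of dimension $n+p-1$. If $N_C^+\subset N_C$ is the subbundle $\sO(1)^{\oplus p}$, the subspaces
$$\sD_{[C]}:=H^0(C,N_C^+)\subset H^0(C,N_C)=T_{[C]}\sK$$
form a distribution $\sD$ of rank $2p$ (see \cite{HM} and \cite{HL}). Put $\partial^0\sD=\partial^{(0)}\sD=\sD$ and
$$\partial^{k+1}\sD=\partial^k\sD+[\partial^k\sD,\partial^k\sD],\qquad
\partial^{(k+1)}\sD=\partial^{(k)}\sD+[\sD,\partial^{(k)}\sD].$$
The {\em growth vector} of $\sD$ lists the distinct ranks of the $\partial^k\sD$ at a general point. When $p=1$, the family is {\em of Goursat type} if the growth vector is $(2,3,4,\ldots,n)$, and {\em of Cartan type} if $n=5$ and it is $(2,3,5)$.

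The basic examples are general lines on a nonsingular complete intersection of index $p+2$. Hwang and Li proved that lines on a general quartic 5-fold are of Cartan type (Theorem 1.4 of \cite{HL}), by computing fundamental forms of the varieties of minimal rational tangents of a particular quartic. They asked whether the same holds for every nonsingular quartic 5-fold (Question 1.5), and what the growth vector is for a general hypersurface of degree $n-1$ in $\BP^{n+1}$ (Question 1.6). Our first result answers the latter question.

\begin{theorem}\label{t.hyp}
For lines on a general hypersurface of degree $n-1\geq2$ in $\BP^{n+1}$, the growth vector of $\sD$ consists of the Hamilton numbers
$$2,\ 3,\ 5,\ 11,\ 47,\ 923,\ 409619,\ \ldots$$
that are smaller than $n$, followed by $n$.
\end{theorem}

The Hamilton numbers come from the theory of Tschirnhaus transformations (see \cite{SH} and Section 4 of \cite{AH}). They are the case $p=1$ of the sequence
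\begin{equation}\label{e.h}
h_0=p+1,\qquad h_{k+1}=p+1+\sum_{i=0}^k(-1)^i\binom{h_{k-i}}{i+2}.
\end{equation}
We also need the dimension of the space of Lie polynomials of degree at most $k+1$ in $p+1$ variables. By Witt's formula it is
$$l_k=\sum_{j=1}^{k+1}\frac1j\sum_{i\mid j}\boldsymbol\mu(i)\,(p+1)^{j/i},$$
where $\boldsymbol\mu$ is the M\"obius function. Theorem \ref{t.hyp} is a special case of our main result (see Theorems \ref{t.bound} and \ref{t.general}).

\begin{theorem}\label{t.main}
Every family of unbendable rational curves of anti-canonical degree $p+2\geq 3$ on an $n$-dimensional complex manifold satisfies
$$\rank\partial^k\sD\leq p-1+\min(n,h_k),\qquad
\rank\partial^{(k)}\sD\leq p-1+\min(n,l_k)$$
for all $k\geq0$. For lines on a general complete intersection of dimension $n$ and index $p+2$, of any multidegree, all these inequalities are equalities.
\end{theorem}

For instance, in index 4 the growth vector is $(4,7,18,120,\ldots)$ truncated at $n+1$.

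It is classical that the brackets of generic vector fields, ordered by length, are as independent as the free Lie algebra allows (see \cite{Ma} and its references). This does not apply to $\sD$, which depends on the finitely many coefficients of the defining equations and satisfies universal bracket relations when $p\geq2$. We argue by induction on the degrees. Raising one degree by 1 adds a coordinate to $\sK$, and we show that this coordinate can be used to destroy a given relation among brackets at the first level where a relation occurs.

The word `general' cannot be replaced by `nonsingular' (see Theorems \ref{t.Fermat} and \ref{t.quadrics}).

\begin{theorem}\label{t.special}
Let $n\geq3$.
\begin{itemize}
\item[(1)] Lines on the Fermat hypersurface of degree $n-1$ in $\BP^{n+1}$ satisfy $\rank\partial^k\sD=\min(n,2^k+1)$.
\item[(2)] There are nonsingular complete intersections of $n-2$ quadrics in $\BP^{2n-2}$ whose lines are of Goursat type.
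\end{itemize}
\end{theorem}

Thus the analogue of Question 1.5 of \cite{HL} for intersections of three quadrics in $\BP^8$ has a negative answer: the general one is of Cartan type, but some nonsingular ones are of Goursat type. Such behavior forces a special projective geometry.

\begin{theorem}\label{t.cones}
Let $X\subset\BP^N$, $N\geq7$, be any nonsingular, linearly nondegenerate complete intersection of index $3$. If the growth vector of $\sD$ does not begin with $(2,3,5)$, then a general point of $X$ lies on a surface in $X$ which is a cone over a plane curve.
\end{theorem}

In dimension at least 5, the only case omitted from Theorem \ref{t.cones} is that of quartic 5-folds. We do not settle Question 1.5 of \cite{HL} itself.

Section \ref{s.prelim} contains the facts on free Lie algebras and on lines that we use. The upper bounds are proved in Section \ref{s.bound} and their sharpness in Section \ref{s.general}. Section \ref{s.special} proves Theorems \ref{t.special} and \ref{t.cones}.

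\section{Preliminaries}\label{s.prelim}

All objects are holomorphic, and ranks of sheaves are taken at general points. The universal family over $\sK$ is written $\sK\stackrel{\rho}{\leftarrow}\sU\stackrel{\mu}{\rightarrow}M$. The map $\mu$ is a submersion. The members through $x\in M$ form a submanifold $\sK_x$, whose tangent space at $[C]$ is $H^0(C,N_C\otimes{\bf m}_x)\subset\sD_{[C]}$ (Lemma 3.3 of \cite{HL}).

\subsection{Free Lie algebras}

Let $\ff$ be the free Lie algebra on $z_0,\ldots,z_p$, viewed inside the free associative algebra on the same letters. Let $\ff^0=\ff^{(0)}$ be the span of the letters and set
$$\ff^{k+1}=\ff^k+[\ff^k,\ff^k],\qquad \ff^{(k+1)}=\ff^{(k)}+[\ff^0,\ff^{(k)}].$$
Then $\ff^{(k)}$ consists of the Lie polynomials of degree at most $k+1$, so $\dim\ff^{(k)}=l_k$. Given vector fields $Z=(Z_0,\ldots,Z_p)$, a noncommutative polynomial $P$ defines a differential operator $P(Z)$, which is a vector field if $P\in\ff$.

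\begin{lemma}\label{l.Hall}
We have $\dim\ff^k=h_k$.
\end{lemma}

\begin{proof}
We construct finite ordered sets $H_0\subset H_1\subset\cdots$ of formal brackets, starting with $H_0=\{z_0<\cdots<z_p\}$. Call a pair $a<b$ {\em admissible} if $b\in H_0$, or if $b=[b',b'']$ with $b'\leq a$. Let $H_{k+1}$ consist of $H_0$ and the brackets $[a,b]$ of admissible pairs in $H_k$, the new elements being placed after $H_k$ in any order. Note that $[a,b]>b$. The union of the $H_k$ is a Hall set, hence a basis of $\ff$ (Theorem 4.9 of \cite{Re}, where the order and the brackets are reversed).

We claim that for $a<b$ in $H_k$, the bracket $[a,b]$ is a linear combination of elements of $H_{k+1}$ larger than $a$. Use induction on $k$ and, for fixed $k$, descending induction on $a$. Admissible pairs need no argument. Otherwise $b=[b',b'']$ with $a<b'<b''$ in $H_{k-1}$, and
$$[a,b]=[[a,b'],b'']+[b',[a,b'']].$$
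By the claim for $k-1$, this is a combination of brackets $[c,c']$ with $a<c<c'$ in $H_k$, to which the descending induction applies. The claim shows that $H_k$ is a basis of $\ff^k$.

For $j\geq2$, let $N_j(k)$ count the chains $a_1<\cdots<a_j$ in $H_k$ whose last two terms form an admissible pair. In each of the other chains, $a_j=[b',b'']$ with $a_{j-1}<b'$. Replacing $a_j$ by $b'<b''$ is a bijection from these onto the chains counted by $N_{j+1}(k-1)$. Hence
$$N_j(k)=\binom{|H_k|}{j}-N_{j+1}(k-1),\qquad N_j(-1)=0.$$
Since $|H_{k+1}|=p+1+N_2(k)$, we obtain (\ref{e.h}).
\end{proof}

From now on, $(\fg^k)$ denotes either of the filtrations $(\ff^k)$ and $(\ff^{(k)})$. Fix an ordered homogeneous basis of $\ff$ in which each $\fg^k$ is spanned by an initial segment. An {\em ordered monomial of level $k$} is a product $c_1\cdots c_m$, $m\geq0$, of basis elements $c_1\geq\cdots\geq c_m$ of $\fg^k$. Each $P\in\ff$ can be written uniquely as $P=\sum_{j=0}^pP_jz_j$. The polynomials $P_j$ are its derivatives in the sense of Fox \cite{Fo}.

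\begin{lemma}\label{l.Fox}
If $P\in\fg^{k+1}$, then each $P_j$ is a linear combination of ordered monomials of level $k$.
\end{lemma}

\begin{proof}
If $P\in\ff^{(k+1)}$, then $\deg P_j\leq k+1$ and the Poincar\'e--Birkhoff--Witt theorem gives the result.

For the other filtration, call a product $c_1\cdots c_m$ {\em $k$-small} if $0\leq m\leq k+1$ and $c_i\in\ff^{k+1-i}$ for all $i$. The rule $[P,Q]_j=PQ_j-QP_j$ and induction on $k$ show that $P_j$ is a combination of $k$-small products when $P\in\ff^{k+1}$. We may take the factors to be basis elements. If $c_i<c_{i+1}$, then both lie in $\ff^{k-i}$. Substituting $c_ic_{i+1}=c_{i+1}c_i+[c_i,c_{i+1}]$ therefore gives a $k$-small product with fewer inversions plus a shorter $k$-small product. Repeating this, we arrive at ordered monomials of level $k$.
\end{proof}

\subsection{Lines on complete intersections}\label{ss.lines}

Let $X\subset\BP^N$ be a nonsingular complete intersection of multidegree $(d_1,\ldots,d_c)$, $d_i\geq2$, with dimension $n=N-c$ and index $N+1-\sum d_i=p+2\geq3$. The normal bundle of a line $\ell\subset X$ is a subbundle of degree $p$ of $\sO(1)^{\oplus(N-1)}$. So $\ell$ is unbendable if and only if it is free, that is, $H^1(\ell,N_\ell(-1))=0$. By the {\em family of lines} on $X$ we mean the space $\sK$ of such lines.

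All lines through a general point $x$ are free, and they form a nonsingular scheme $\sK_x$ of dimension $p$ (Section II.3 of \cite{Ko}). Expanding the equations of $X$ at $x$ shows that $\sK_x\subset\BP T_xX$ is cut out by $n-1-p$ forms of degree at least 2. Thus it is a connected, linearly nondegenerate complete intersection. Since every component of $\sK$ has members through $x$, the manifold $\sK$ is connected. Linear nondegeneracy implies that $\sD$ is bracket-generating (Proposition 3.16 of \cite{HL}).

\section{Upper bounds for unbendable rational curves}\label{s.bound}

Let $\sK$ be any family of unbendable rational curves. Locally on $\sK$, trivialize $\rho$, choose an affine coordinate $t$ on $\BP^1$, and identify the bundles $N_C^+$ with $\sO(1)^{\oplus p}$. The sections $1$ and $t$ of the $j$-th summand give vector fields $A_j$ and $B_j$, which together frame $\sD$. With the convention $A_j=B_j=0$ for $j\notin\{1,\ldots,p\}$, put
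\begin{equation}\label{e.Z}
Z_j:=A_{j+1}+B_j,\qquad 0\leq j\leq p.
\end{equation}
Then $Z_0,\ldots,Z_p,B_1,\ldots,B_{p-1}$ is also a frame of $\sD$. The next proof shows that the $Z_j$ alone account for all brackets.

\begin{theorem}\label{t.bound}
For all $k\geq 0$, we have $\rank\partial^k\sD\leq p-1+\min(n,h_k)$ and $\rank\partial^{(k)}\sD\leq p-1+\min(n,l_k)$.
\end{theorem}

\begin{proof}
Fix $t\in\C$. At each point, the vectors $B_j-tA_j$ span the tangent space of some $\sK_x$. As $\sK_x$ is everywhere tangent to $\sD$, we have $[B_i-tA_i,B_j-tA_j]\equiv0$ modulo $\sD$. Therefore $[A_i,A_j]\equiv[B_i,B_j]\equiv0$, and the class $c_{i,j}$ of $[A_i,B_j]$ modulo $\sD$ is symmetric in $i,j$. It follows that
\begin{equation}\label{e.c}
[Z_i,Z_j]\equiv c_{i+1,j}-c_{i,j+1}.
\end{equation}

Let $\sE^k$ and $\sE^{(k)}$ be the sheaves generated by the $P(Z)$ with $P\in\ff^k$ and $P\in\ff^{(k)}$, respectively. Since $c_{0,j}=c_{i,p+1}=0$, induction on $i$ in (\ref{e.c}) gives $[\sD,\sD]\subset\sD+\sE^1$. This starts an induction proving
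$$[\sD,\sE^k]\subset\sD+\sE^{k+1},\qquad[\sD,\sE^{(k)}]\subset\sD+\sE^{(k+1)}.$$
Indeed, the Jacobi identity and the previous cases give
\begin{align*}
[\sD,[\sE^{k-1},\sE^{k-1}]]&\subset[\sD+\sE^k,\sE^{k-1}]\subset\sD+\sE^{k+1},\\
[\sD,[\sE^0,\sE^{(k-1)}]]&\subset[\sD+\sE^{(1)},\sE^{(k-1)}]+[\sE^0,\sD+\sE^{(k)}]\subset\sD+\sE^{(k+1)}.
\end{align*}
Hence $\partial^k\sD=\sD+\sE^k$ and $\partial^{(k)}\sD=\sD+\sE^{(k)}$. Now use $\rank(\sD/\sE^0)=p-1$, Lemma \ref{l.Hall} and $\dim\sK=p-1+n$.
\end{proof}

\section{Lines on general complete intersections}\label{s.general}

\subsection{The main result and the plan of the proof}

\begin{theorem}\label{t.general}
For the family of lines on a general complete intersection of dimension $n$, index $p+2\geq3$ and any multidegree, the inequalities of Theorem \ref{t.bound} are equalities.
\end{theorem}

We fix $p$ and $c$. For the induction we allow $d_i=1$, and we allow singularities away from the lines under consideration. Put $r=\sum d_i$, so that $N=1+p+r$ and $n=N-c$. Take affine coordinates $(t,e,w)\in\C\times\C^p\times\C^r$ on $\BP^N$. The lines
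$$e=a+bt,\qquad w=u+vt$$
form a vector space $G$ with coordinates $(a,b,u,v)$, whose origin $\ell_0$ is the $t$-axis.

\begin{definition}
Let $F=(F_1,\ldots,F_c)$ be polynomials with $\deg F_i\leq d_i$, and let $X_F\subset\BP^N$ be the zero scheme of the corresponding forms of degrees $d_i$. For $\ell\in G$, differentiation in the $w$-directions defines a linear map between $r$-dimensional spaces,
$$J_\ell:\C^r\to\bigoplus_i\C[t]_{\leq d_i-1},\qquad\eta\mapsto(\partial_\eta F_i|_\ell)_i.$$
We say that $F$ is {\em adapted} if it vanishes on $\ell_0$ and $J_{\ell_0}$ is bijective.
\end{definition}

Let $F$ be adapted. For $\ell\in G$ near $\ell_0$, not necessarily in $X_F$, define $\eta_j(\ell)\in\C^r$ by $J_\ell(\eta_j)=-\partial_{e_j}F|_\ell$, and put
\begin{equation}\label{e.AB}
A_j=\partial_{a_j}+\eta_j\cdot\partial_u,\qquad B_j=\partial_{b_j}+\eta_j\cdot\partial_v,\qquad1\leq j\leq p.
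\end{equation}
If $\ell\subset X_F$, then ${\rm d}F:\sO_\ell^{\oplus(p+r)}\to\bigoplus\sO_\ell(d_i-1)$ is surjective on global sections. So $X_F$ is nonsingular of dimension $n$ along $\ell$, and the kernel $N_\ell(-1)$ has no $H^1$. The vectors $\partial_{e_j}+\eta_j\cdot\partial_w$ are a basis of $H^0(N_\ell(-1))$. Thus the lines on $X_F$ near $\ell_0$ form a family $\sK\subset G$ of unbendable curves, and (\ref{e.AB}) restricts on $\sK$ to a frame of $\sD$ as in Section \ref{s.bound}.

Define $Z_j$ by (\ref{e.Z}). These fields are tangent to $\sK$ and annihilate the functions $a_{i+1}-b_i$, $1\leq i\leq p-1$. Let $T_0\subset T_{\ell_0}\sK$ be the common kernel of the differentials of these functions. Then
\begin{equation}\label{e.T}
T_{\ell_0}\sK=T_0\oplus\langle B_1,\ldots,B_{p-1}\rangle,\qquad T_0\cap\sD_{\ell_0}=\langle Z_0,\ldots,Z_p\rangle.
\end{equation}
In particular $\dim T_0=n$. We have the evaluation map
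$$\ev_F:\ff\to T_0\subset G,\qquad P\mapsto P(Z)_{\ell_0},$$
which, as a map to $G$, depends algebraically on $F$.

For $s\in\C$ and a linear form $g$ in $(e,w)$, define functions on $G$ near $\ell_0$ by
$$g_s:=g(a+bs,u+vs),\qquad\phi_{g,s}:=\frac1{1-g_s}.$$
For $P\in\ff$, put
$$\omega_{g,s}(P):=\sum_{j=1}^p\bigl(P_j(Z)A_j\,\phi_{g,s}\bigr)(\ell_0).$$
The induction rests on two propositions, proved in the next two subsections.

\begin{proposition}\label{p.raise}
Let $F$ be adapted, of multidegree $(d_1,\ldots,d_c)$. For any $g$ and $s$, there are adapted systems $F^\varepsilon$ of multidegree $(d_1+1,d_2,\ldots,d_c)$, defined for small $\varepsilon\neq0$, such that $\lim_{\varepsilon\to0}\ev_{F^\varepsilon}$ exists and has kernel $\ker\ev_F\cap\ker\omega_{g,s}$.
\end{proposition}

\begin{proposition}\label{p.detect}
Let $F$ be adapted and let $\ev_F$ be injective on $\fg^k$. If $0\neq P\in\fg^{k+1}$ and $\ev_F(P)=0$, then $\omega_{g,s}(P)\neq0$ for some $g$ and $s$.
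\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.general}]
We show by induction on $r$ that in every multidegree some adapted $F$ satisfies
\begin{equation}\label{e.max}
\dim\ev_F(\fg^k)=\min(n,\dim\fg^k)\quad\mbox{for all }k.
\end{equation}
If all $d_i=1$, take $F_i=w_i$. Then $n=p+1$ and $\ev_F(\fg^0)=T_0$.

Suppose that $F$ satisfies (\ref{e.max}), and let $k$ be the largest integer with $\dim\fg^k\leq n$. Then $\ev_F$ is injective on $\fg^k$, while on $\fg^{k+1}$ it has rank $n$ and kills some $P\neq0$. Choose $g,s$ by Proposition \ref{p.detect}. The limit in Proposition \ref{p.raise} is injective on $\fg^k$ and has rank $n+1$ on $\fg^{k+1}$. The same then holds for $\ev_{F^\varepsilon}$ with $\varepsilon$ small, since its rank is at most $n+1$. This is (\ref{e.max}) for $(d_1+1,d_2,\ldots,d_c)$. As the equations may be reordered, the induction is complete.

Condition (\ref{e.max}) amounts to two maximal rank conditions, so a general $F$ vanishing on $\ell_0$ satisfies it for both filtrations. The pairs $(F,\ell)$ with $\ell\subset X_F$ form a homogeneous vector bundle over the Grassmannian of lines, which dominates the space of systems $F$ by Subsection \ref{ss.lines}. So a general complete intersection is projectively equivalent to some $X_F$ satisfying (\ref{e.max}) for both filtrations. By (\ref{e.T}), the sections $B_1,\ldots,B_{p-1}$ and $P(Z)$, $P\in\ff^k$, of $\partial^k\sD$ span a space of dimension $p-1+\min(n,h_k)$ at $\ell_0$. Since $\sK$ is connected, this is a lower bound for $\rank\partial^k\sD$. The same argument applies to $\partial^{(k)}\sD$.
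\end{proof}

\subsection{Proof of Proposition \ref{p.raise}}

Add a variable $y$ to the $w$-coordinates and set
$$F_1^\varepsilon:=(t-s)F_1+\varepsilon\bigl(y(1-g)-g\bigr),\qquad F_i^\varepsilon:=F_i\quad(i\geq2).$$
These polynomials vanish on the $t$-axis, and $\deg F_1^\varepsilon\leq d_1+1$. A line $\ell'$ in the enlarged space is given by $\ell\in G$ and an equation $y=\nu+\lambda(t-s)$. The derivative of $F_1^\varepsilon$ in a direction $(\zeta,\kappa)\in\C^{p+r}\times\C$ restricts on $\ell'$ to
$$(t-s)\,\partial_\zeta F_1|_\ell+\varepsilon\psi(t),\qquad\psi:=\bigl(\kappa(1-g)-(1+y)g(\zeta)\bigr)\big|_{\ell'}.$$
For $\varepsilon\neq0$, the derivative of $F^\varepsilon$ therefore vanishes on $\ell'$ if and only if
\begin{gather*}
\kappa(1-g_s)=(1+\nu)g(\zeta),\\
\partial_\zeta F_1|_\ell+\varepsilon\,\frac{\psi(t)-\psi(s)}{t-s}=0,\qquad\partial_\zeta F_i|_\ell=0\quad(i\geq2).
\end{gather*}
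For $\zeta=\partial_{e_j}+\eta\cdot\partial_w$, this is a square linear system in $(\eta,\kappa)$. It makes sense at $\varepsilon=0$, where it is block triangular and invertible for $\ell'$ near the $t$-axis. Hence $F^\varepsilon$ is adapted for small $\varepsilon\neq0$, and its vector fields (\ref{e.AB}) extend holomorphically in $(\varepsilon,\ell')$ to $\varepsilon=0$. There they become
$$A_j+\kappa_j\partial_\nu,\qquad B_j+\kappa_j(s\partial_\nu+\partial_\lambda),\qquad\mbox{where }\kappa_j=\frac{1+\nu}{1-g_s}A_j(g_s).$$
Since $B_j(g_s)=sA_j(g_s)$, these fields are tangent to the hypersurface $1+\nu=\phi_{g,s}$. This hypersurface contains the origin and has coordinates $(\ell,\lambda)$. On it $\kappa_j=A_j\phi_{g,s}$, so the limits of the fields (\ref{e.Z}) are
$$\widetilde Z_j=Z_j+(A_j\phi_{g,s})\,\partial_\lambda,\qquad0\leq j\leq p,$$
with $A_0=0$. Their coefficients do not involve $\lambda$. So for $P\in\ff$, the field $P(\widetilde Z)$ projects to $P(Z)$ and
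$$P(\widetilde Z)\lambda=\sum_jP_j(\widetilde Z)\widetilde Z_j\lambda=\sum_{j=1}^pP_j(Z)A_j\phi_{g,s}.$$
Thus $\ev_{F^\varepsilon}(P)$ tends to the tangent vector of the hypersurface with components $(\ev_F(P),\omega_{g,s}(P))$. \qed

\subsection{Proof of Proposition \ref{p.detect}}

Let $Q$ be a combination of ordered monomials of level $k$ and length at most $m$. Define its symbol $\sigma_m(Q)\in\Sym^mT_0$ by discarding the shorter monomials and replacing $c_1\cdots c_m$ by $\ev_F(c_1)\cdots\ev_F(c_m)$. Since $\ev_F$ is injective on $\fg^k$, the symbol is nonzero if a monomial of length $m$ occurs in $Q$. For a linear function $f$ on $G$ and a vector field $Y$, the Leibniz rule gives
\begin{equation}\label{e.symbol}
\bigl(Q(Z)Yf^{m+1}\bigr)(\ell_0)=(m+1)!\;\sigma_m(Q)(f)\;f(Y_{\ell_0}).
\end{equation}

By Lemma \ref{l.Fox}, this applies to each $P_j$. If $P_1=\cdots=P_p=0$, then $P=P_0z_0$, and (\ref{e.symbol}) with $Q=P_0$ and $Y=Z_0$ contradicts $\ev_F(P)=0$. So we may let $m$ be the largest length of a monomial occurring in $P_1,\ldots,P_p$. The symbols $\sigma^j:=\sigma_m(P_j)$, $1\leq j\leq p$, are not all zero.

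Assume that $\omega_{g,s}(P)=0$ for all $g$ and $s$. Take the part of this identity that is homogeneous of degree $m+1$ in $g$. By (\ref{e.symbol}),
\begin{equation}\label{e.vanish}
\sum_{j=1}^p\sigma^j(f)\,f(A_j)=0
\end{equation}
whenever $f=g_s$. Evaluation at $t=s$ on $T_{\ell_0}\sK=H^0(N_{\ell_0})$ has kernel spanned by the $B_j-sA_j$. So (\ref{e.vanish}) holds for every $f\in T^*_{\ell_0}\sK$ that annihilates these $p$ vectors for some $s$.

Let $\theta\in T_0^*$ be general. The polynomial $\chi(x)=\sum_{j=0}^p\theta(Z_j)x^{p-j}$ has $p$ distinct roots. For each root $-s$, write
$$\chi(x)=(x+s)\sum_{j=1}^p\alpha_jx^{p-j}.$$
Then $\theta(Z_j)=\alpha_{j+1}+s\alpha_j$, where $\alpha_0=\alpha_{p+1}=0$. By (\ref{e.T}), we can extend $\theta$ to $f\in T^*_{\ell_0}\sK$ with $f(A_j)=\alpha_j$ and $f(B_j)=s\alpha_j$. Hence $\sum_j\sigma^j(\theta)\alpha_j=0$. The $p$ polynomials $\chi(x)/(x+s)$ are linearly independent, so $\sigma^j(\theta)=0$ for all $j$. As $\theta$ is general, all $\sigma^j$ vanish, a contradiction. \qed

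\section{Lines on special complete intersections}\label{s.special}

In this section $X\subset\BP V=\BP^N$ is as in Subsection \ref{ss.lines}, with $p=1$. Let $\sS\subset V\times\sK$ be the tautological bundle of rank 2. There is a subbundle $\sP\supset\sS$ of rank 3 with $N_\ell^+=\sO(1)\otimes\sP_\ell/\sS_\ell$. Its fiber $\sP_\ell$ is the intersection of the affine tangent spaces of $X$ along $\ell$, and
$$\sD=\Hom(\sS,\sP/\sS)\subset T\sK\subset\Hom(\sS,V/\sS).$$
Both examples below use Lagrange's identity: if $\pi$ is a polynomial of degree $m$ with distinct roots $\lambda_i$, then $\sum_i\lambda_i^j/\pi'(\lambda_i)=0$ for $0\leq j\leq m-2$.

\subsection{Fermat hypersurfaces}

\begin{theorem}\label{t.Fermat}
For $d=n-1\geq2$, the family of lines on the hypersurface $\sum_{i=0}^{n+1}x_i^d=0$ satisfies $\rank\partial^k\sD=\min(n,2^k+1)$.
\end{theorem}

\begin{proof}
For distinct $\lambda_0,\ldots,\lambda_{n+1}\in\C$, put $\pi(\zeta)=\prod(\zeta-\lambda_i)$ and choose local branches $a_i=\pi'(\lambda_i)^{-1/d}$. Write $a\lambda^j$ for the vector $(a_i\lambda_i^j)_i$. By Lagrange's identity, the line $\Phi(\lambda)$ spanned by $a$ and $a\lambda$ lies on $X$. The map
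$$V\to\C[t]_{\leq d-1},\qquad v\mapsto\sum_iv_ia_i^{d-1}(\lambda_i-t)^{d-1}$$
is surjective, so this line is unbendable. By the same identity, its kernel is $\sP=\langle a,a\lambda,a\lambda^2\rangle$.

Suppose $\Phi(\lambda')=\Phi(\lambda)$. Then $a'=a\,q_0(\lambda)$ and $a'\lambda'=a\,q_1(\lambda)$ for independent polynomials $q_0,q_1$ of degree at most 1. Since $a'\lambda'^2\in\sP$, there is $q$ of degree at most 2 with $q_1^2=q_0q$ at all $\lambda_i$, hence identically. So $q_0$ is constant, and $\lambda'$ is an affine transform of $\lambda$. Conversely, affine transformations near the identity preserve $\Phi$. Putting $L_j=\sum_i\lambda_i^{j+1}\partial_{\lambda_i}$, we see that $\Phi$ is a submersion to $\sK$ at general points, with $\ker{\rm d}\Phi=\langle L_{-1},L_0\rangle$.

For $j=1,2$, we have
$$L_ja_i=-\frac{a_i}d\sum_{m\neq i}\frac{\lambda_i^{j+1}-\lambda_m^{j+1}}{\lambda_i-\lambda_m}
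=-\frac{a_i}d\bigl((d+2-j)\lambda_i^j+\cdots\bigr),$$
where the dots are lower powers of $\lambda_i$ with coefficients independent of $i$. So $L_ja$ and $L_j(a\lambda)$ lie in $\sP$, because the terms $a\lambda^3$ cancel for $j=2$. The fields $L_{-1},\ldots,L_n$ are pointwise independent, and hence $({\rm d}\Phi)^{-1}\sD=\langle L_{-1},\ldots,L_2\rangle$. As $[L_i,L_j]=(j-i)L_{i+j}$, the derived distribution of $\langle L_{-1},\ldots,L_m\rangle$ is $\langle L_{-1},\ldots,L_{2m-1}\rangle$. The formula follows.
\end{proof}

\subsection{Intersections of quadrics of Goursat type}

Let $\pi$ be a polynomial of degree $2n-1$, $n\geq3$, with distinct roots $\beta_1,\ldots,\beta_{2n-1}$. Define $X\subset\BP^{2n-2}$ by
\begin{equation}\label{e.quadrics}
\sum_i\frac{\beta_i^j}{\pi'(\beta_i)}x_i^2=0,\qquad0\leq j\leq n-3.
\end{equation}
At a solution where the Jacobian drops rank, at most $n-3$ coordinates are nonzero, and then (\ref{e.quadrics}) forces all of them to vanish. So $X$ is a nonsingular complete intersection of dimension $n$ and index 3. Varieties of this form are well known for their relation to hyperelliptic curves (see e.g.\ \cite{CVX}). The polynomials $Q,U,W$ below are those of Jacobi's description of hyperelliptic Jacobians (Chapter IIIa of \cite{Mu}).

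\begin{theorem}\label{t.quadrics}
The family of lines on {\rm(\ref{e.quadrics})} is of Goursat type.
\end{theorem}

\begin{proof}
By Lagrange's identity, (\ref{e.quadrics}) says that $x_i^2=Q(\beta_i)$ for a polynomial $Q$ of degree at most $n$. Near a general point of $X$, the roots $\lambda_1,\ldots,\lambda_n$ of $Q$ are coordinates. Let $t$ vary near a general complex number, and choose a branch of $y(\zeta)=\sqrt{(\zeta-t)\pi(\zeta)}$ near each $\lambda_j$. Put
$$u(\lambda,t)=\sum_{j=1}^n\int^{\lambda_j}\frac{(\zeta-t)^{n-2}}{y(\zeta)}\,{\rm d}\zeta,\qquad u_k=\frac{\partial^ku}{\partial t^k},$$
each integral starting at a fixed point near $\lambda_j$. For $0\leq k\leq n-2$, we have $\partial u_k/\partial\lambda_j=C_k(\lambda_j-t)^{n-2-k}/y(\lambda_j)$ with a constant $C_k\neq0$. Therefore $\Psi=(t,u_0,\ldots,u_{n-2})$ is a submersion to $\C^n$, and its fibers are the integral curves of
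\begin{equation}\label{e.flow}
\sum_j\frac{y(\lambda_j)}{Q'(\lambda_j)}\,\partial_{\lambda_j}.
\end{equation}

These curves project to lines in $X$. Indeed, let $U$ be the polynomial of degree less than $n$ with $U(\lambda_j)=y(\lambda_j)$. Then $U^2-(\zeta-t)\pi=QW$ with $\deg W=n$. The polynomials $Q_s=Q+2sU+s^2W$ satisfy
$$Q_s(\beta_i)=\Bigl(x_i+s\frac{U(\beta_i)}{x_i}\Bigr)^2,\qquad(U+sW)^2-(\zeta-t)\pi=Q_sW.$$
By the first equation they describe a line on $X$. By the second, their roots move according to ${\rm d}\lambda_j/{\rm d}s=-2y(\lambda_j)/Q_s'(\lambda_j)$, which is the direction (\ref{e.flow}).

We obtain a map $(\lambda,t)\mapsto(\mbox{point},\mbox{line})\in\sU$ over $X$. It is locally biholomorphic at a general point, because the direction (\ref{e.flow}) varies with $t$. It identifies $\Psi$ with $\rho$ and $\langle\partial_t\rangle$ with $\ker{\rm d}\mu$. The images of $\ker{\rm d}\mu$ at two distinct points of a line $\ell$ span $\sD_\ell$, and ${\rm d}\Psi(\partial_t)$ is annihilated by the forms
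$${\rm d}u_k-u_{k+1}\,{\rm d}t,\qquad0\leq k\leq n-3.$$
So $\sD$ is their common kernel. This is the canonical distribution on the space of $(n-2)$-jets of functions of $t$, whose growth vector is $(2,3,\ldots,n)$.
\end{proof}

\subsection{Proof of Theorem \ref{t.cones}}

From $N-2=\sum d_i\geq2(N-n)$ we get $n\geq5$. As $\sD$ is bracket-generating, the hypothesis means that the growth vector begins with $(2,3,4)$. The kernel of the bracket map $\sD\to\Hom(\partial\sD/\sD,T\sK/\partial\sD)$ is then a subsheaf $\sL\subset\sD$ of rank 1 with $[\sL,\partial\sD]\subset\partial\sD$. Saturate $\sL$ and $\partial\sD$, and delete from $\sK$ an algebraic subset of codimension at least 2 so that both are subbundles. The deleted lines miss a general point $x$, so $\sK_x$ is still a complete curve.

Write $\sL=\Hom(\sS/\sQ,\sP/\sS)$ for a line subbundle $\sQ\subset\sS$. Choose local generators $\gamma$ of $\sQ$ and $\gamma,y$ of $\sS$, regarded as $V$-valued functions. Let a prime denote the derivative along a local generator $\partial_s$ of $\sL$. Then $\gamma'\in\sS$, and $y'$ generates $\sP/\sS$. The class of $\gamma'$ modulo $\sQ$ defines a global section $\alpha$ of
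$$\Hom(\sL\otimes\sQ,\sS/\sQ)=\sQ^{-1}\otimes(\sS/\sQ)^2\otimes(\sP/\sS)^{-1}.$$

A nonzero section of the trivial bundle $N_\ell/N_\ell^+$ has no zeros. Hence
\begin{equation}\label{e.inj}
\mbox{each }\delta\in T_\ell\sK\setminus\sD_\ell\mbox{ maps }\sS_\ell\mbox{ injectively to }V/\sP_\ell.
\end{equation}
In particular, $\sW:=\sS+\{\delta\gamma:\delta\in\partial\sD\}$ is a subbundle of rank 4 containing $\sP$.

\begin{lemma}\label{l.local}
\begin{itemize}
\item[(i)] At general points, $\sW=\sP+\C y''$.
\item[(ii)] At a point where $y''\in\sP$, derivatives of sections of $\sP$ along $\sD$ lie in $\sP$.
\item[(iii)] Along a leaf of $\sL$ on which $\alpha=0$, both $\sQ$ and $\sW$ are constant.
\item[(iv)] For general $x\in X$, the section $\alpha$ has a zero on $\sK_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a section $\delta$ of $\sD$ with $\delta\gamma\equiv y'$ modulo $\sS$. Then
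$$[\partial_s,\delta]\gamma=(\delta\gamma)'-\delta(\gamma')\equiv y''\mod\sP.$$
With (\ref{e.inj}), this gives (i). It also shows that $[\partial_s,\delta]\in\sD$ at a point where $y''\in\sP$. At such a point $\delta(y')=(\delta y)'-[\partial_s,\delta]y\in\sP$, which gives (ii).

For any section $\xi$ of $\partial\sD$, we have $(\xi\gamma)'=[\partial_s,\xi]\gamma+\xi(\gamma')$. This lies in $\sW$ wherever $\alpha=0$, proving (iii).

The section $\BP\sQ\subset\sU$ has dimension $n$, so it does not contain a general fiber of $\mu$. Thus on $\sK_x$ the maps $\hat x\to\sS/\sQ$ and $\sQ\to\sS/\hat x$ are nonzero, where $\hat x\subset V$ is the line over $x$. If $m\geq2$ is the degree of $\sK_x\subset\BP T_xX$, then $\deg\sS/\sQ\geq0$ and $\deg\sQ\leq-m$. Moreover, $T\sK_x=\Hom(\sS/\hat x,\sP/\sS)$ gives $\deg\sP/\sS\leq2-m\leq0$. So $\alpha$ is a section of a line bundle of positive degree on $\sK_x$, proving (iv).
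\end{proof}

By (iii), a leaf on which $\alpha=0$ consists of lines through a fixed point in a fixed 3-plane. These lines belong to an algebraic curve in $\sK$, and so lie on a cone in $X$ over a plane curve. In view of (iv), the following lemma finishes the proof of Theorem \ref{t.cones}.

\begin{lemma}
If $N\geq7$, the zero set of $\alpha$ is a union of leaves of $\sL$.
\end{lemma}

\begin{proof}
Otherwise $\alpha\not\equiv0$ and a component $R$ of its zero divisor is generically transverse to $\sL$. Take coordinates $(s,b)\in\C\times\C^{n-1}$ centered at a general point of $R$, with $\sL=\langle\partial_s\rangle$ and $R=\{s=0\}$. Since $[\sL,\partial\sD]\subset\partial\sD$, the bundle $\partial\sD$ is spanned by $\partial_s$ and two vector fields $\delta_1,\delta_2$ in the variables $b$ alone. We may assume $\delta_1\in\sD$ at the origin. By Lemma \ref{l.local} (i), at general points $\sQ,\sS,\sP,\sW$ are the first four osculating spaces of the curves $s\mapsto\gamma(s,b)$. In particular,
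\begin{equation}\label{e.third}
\delta_i\gamma\in\langle\gamma,\gamma',\gamma'',\gamma'''\rangle\quad\mbox{at general points}.
\end{equation}
The linear span of the curve $\gamma(\cdot,b)$ is therefore constant along $\delta_1$ and $\delta_2$. These fields are bracket-generating, so the span is the same for general $b$. It contains lines covering an open subset of $X$, and hence equals $V$.

Let $E=\{0=e_0<e_1<\cdots<e_N\}$ be the set of vanishing orders at $s=0$ of linear forms on this curve. As the origin is general in $R$, it is independent of $b$, and
$$\gamma=\sum_{e\in E}s^e\bigl(1+O(s)\bigr)v_e(b)$$
for a holomorphically varying basis $v_e(b)$ of $V$. Along $R$, the bundles $\sQ,\sS,\sP,\sW$ are spanned by the first one, two, three and four of these vectors. The $j$-th osculating map has ramification index $e_{j+1}-e_j-1$ (Section 2.4 of \cite{GH}). Along the leaf, $\sQ$ is stationary at $s=0$ and $\sS$ is not. So $e_1=k-1$ and $e_2=k$ for some $k\geq3$.

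At the origin, write $\delta_iv_e=\sum_fc^i_{e,f}v_f$, and put $c^i_{e,f}=0$ for $e\notin E$. From $\delta_1\in\sD$ and Lemma \ref{l.local} (ii) we obtain, for all $f\geq e_3$,
\begin{equation}\label{e.zero}
c^1_{0,f}=c^1_{k-1,f}=0,\qquad\mbox{and}\qquad c^1_{k,f}=0\ \mbox{ if }e_3>k+1.
\end{equation}
Let $\nu_i$ be the largest value of $f-e$ with $c^i_{e,f}\neq0$. Since $\delta_1v_0\in\sP\setminus\sS$ and $\delta_2v_0\in\sW\setminus\sP$, we have $\nu_1\geq k$ and $\nu_2\geq e_3$.

Consider the matrix of the five vectors $\gamma,s\gamma',s^2\gamma'',s^3\gamma''',s^{\nu_i}\delta_i\gamma$ at $b=0$, with the $v_f$-coordinate divided by $s^f$. It has rank at most 4 by (\ref{e.third}). As $s\to0$, its $f$-th column tends to
$$\bigl(1,\ f,\ f(f-1),\ f(f-1)(f-2),\ c^i_{f-\nu_i,f}\bigr).$$
Hence there is a nonzero polynomial $q_i$ of degree at most 3 such that
$$q_i(f)=c^i_{f-\nu_i,f}\quad\mbox{for all }f\in E.$$
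In particular, $q_i(f)=0$ whenever $f\in E$ and $f-\nu_i\notin E$.

Thus the roots of $q_2$ are $0,k-1,k$, and $\nu_2=e_3$. The polynomial $q_1$ vanishes at $0$ and $k-1$. It also vanishes at $e_3$ by (\ref{e.zero}), since $e_3-\nu_1=k$ would imply $e_3>k+1$. So $q_1(k)\neq0$, and $\nu_1=k$. We conclude that
\begin{equation}\label{e.rule}
c^1_{f-k,f}\neq0\quad\mbox{and}\quad f-k,\ f-e_3\in E\qquad\mbox{for all }f\in E,\ f>e_3.
\end{equation}

By (\ref{e.inj}), $\delta_2v_{k-1}\notin\sW$. So $e_4\leq k-1+\nu_2$, that is, $e_4-k<e_3$. Comparing (\ref{e.rule}) for $f=e_4$ with (\ref{e.zero}) gives $e_3=k+1$. Now (\ref{e.rule}) says that for every $f\in E$ larger than $k+1$, the consecutive integers $f-k-1$ and $f-k$ lie in $E$. Since $k\geq3$, induction on $f$ yields
$$E\subset\{0,\ k-1,\ k,\ k+1,\ 2k,\ 2k+1,\ 3k+1\}.$$
This contradicts $|E|=N+1\geq8$.
\end{proof}

\end{document}
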